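\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\en}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ran}{\mathrm{Ran}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}

\title{Optimal constants and energy ranges in the uncertainty principle for the Laplacian on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal constants in the low energy uncertainty principle of Lenz, Stollmann and Stolz, in its spectral form and, for arbitrary weighted graphs, in its geometric form. On $\ZZ^d$ and all other abelian Cayley graphs we pass beyond the Dirichlet eigenvalue: for sets of covering radius $R$ the principle holds below the sharp threshold $4\sin^2\frac{\pi}{4R+2}$. The constant is the inverse volume of a ball, up to a factor independent of $R$ and of the dimension.
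\end{abstract}

\section{Introduction}

A state of small kinetic energy cannot avoid a set that is spread over the whole space. Quantitative forms of this fact are known as \emph{uncertainty principles}. They are used for random Schr\"odinger operators \cite{BLS,EK,RM}, in control theory \cite{BST,MSST} and in sampling theory \cite{FP,Pe,WLG}. On a graph, eigenfunctions may vanish on large sets, so in general such a principle holds only at low energies. One would like to know how far the energy range extends and what the right constant is.

Let $H$ be the Laplacian on a weighted graph $X$ and $P_E=1_{[0,E]}(H)$. For $D\subset X$ let $\kappa(E)$ be the best constant in
\begin{equation}\label{UP}
P_E1_DP_E\ge\kappa(E)P_E .
\end{equation}
The same inequality then holds for $P_I(H)$ whenever $\max I\le E$. Lenz, Stollmann and Stolz assume that $H$ and the vertex measure $m$ are bounded and that $D$ has finite covering radius $R$. Their main result, Theorem 5.1 in \cite{LSS}, is
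\begin{equation}\label{old}
\kappa(E)\ge\frac{(\lambda_\Omega-E)^2}{16\|H+1\|^2(\lambda_\Omega+1)^2}\qquad\mbox{for }E<\lambda_\Omega .
\end{equation}
Here $\lambda_\Omega$ is the bottom of the Dirichlet spectrum of $\Omega=X\setminus D$. They also prove $\lambda_\Omega\ge1/(R\,\vol[R])$, where $\vol[R]$ is the supremum of the volumes of balls of radius $R$; see \cite{LS19} for more general graphs. Recently, Lenz and Stollmann \cite{LS} found a different approach through Poincar\'e inequalities. In the form recorded in \cite{MSST} it gives
\begin{equation}\label{recent}
\kappa(E)\ge\frac{\inf m}{42\,\vol[R]}\qquad\mbox{for }E\le\frac{\inf m}{42\,R\,\vol[R]^2}.
\end{equation}

We begin by determining the best bounds of these two kinds. Theorem \ref{spectral} in Section \ref{general} replaces \eqref{old} by
$$
\kappa(E)\ge\frac{\lambda_\Omega-E}{\|H\|-E},
$$
and equality occurs for all values of the three parameters. Theorem \ref{geometric} needs no boundedness at all. If balls of radius $R$ meet $D$ in measure at least $\varrho$ and $\Omega$ in measure at most $W$, then
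$$
\kappa(E)\ge\gamma\left(\sqrt{1-\gamma s^2}-s\sqrt{1-\gamma}\right)^2,\qquad\gamma=\frac{\varrho}{\varrho+W},\quad s=\sqrt{ERW}<1 .
$$
Both the constant and the range are optimal for every choice of $R,\varrho,W$.

Further progress thus has to use the structure of the graph. On $\ZZ^d$ it also has to avoid $\lambda_\Omega$, which can be as small as $R^{-d}$. In Section \ref{products} we use mixed differences to show that on a product of graphs the energy range is governed by the volume growth of the individual factors, however many there are.

Sections \ref{tools} and \ref{sharp} lead to our main result, Theorem \ref{main}. On every abelian Cayley graph, in particular on $\ZZ^d$,
\begin{equation}\label{new}
\kappa(E)\ge c(\eps)\frac{\varrho}{\vol[R]}\qquad\mbox{for }E\le(1-\eps)^2E_R,\quad E_R:=4\sin^2\frac{\pi}{4R+2}.
\end{equation}
The number $c(\eps)>0$ depends on $\eps$ alone, and the threshold $E_R$ is sharp on $\ZZ^d$ for every $d$ and $R$. The proof starts from the idea behind Beurling's sampling theorem \cite{Be}, as presented in \cite{OU}: a band-limited function stays large near its maximum. The usual passage from there to $\ell^2$ loses a factor exponential in $d$. To avoid this loss, we move the mass of a state to nearby peaks and show that a peak is approached along a bounded number of coordinate directions only. A comparison with earlier results for lattices follows the theorem.

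\section{The set-up}\label{setup}

We adopt the framework of \cite{LSS}. A weighted graph $(X,b,m)$ consists of
\begin{itemize}
\item a countable set $X$;
\item a symmetric $b:X\times X\to[0,\infty)$ that vanishes on the diagonal and has finite row sums;
\item a function $m:X\to(0,\infty)$, regarded as a measure.
\end{itemize}
An \emph{edge} is a pair $e=\{x,y\}$ with $b(e):=b(x,y)>0$, and its length is $1/b(e)$. Graphs are connected, and $\dist(x,y)$ is the infimum of the lengths of paths from $x$ to $y$. We write $B_R(x)$ for closed balls and $\vol[R]:=\sup_xm(B_R(x))$. The energy of $f\in\ell^2(X,m)$ is
$$
\en(f):=\sum_{\{x,y\}}b(x,y)|f(x)-f(y)|^2\in[0,\infty].
$$
By $H$ we mean the selfadjoint operator of any closed, densely defined restriction of this form. Thus $\en(f)\le E\|f\|^2$ for $f\in\ran P_E$. The standing hypotheses of \cite{LSS} are
\begin{itemize}
\item[(B)] $\delta:=\sup_x\frac1{m(x)}\sum_yb(x,y)<\infty$,
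\item[(M)] $\sup_xm(x)<\infty$.
\end{itemize}
We assume them only where we say so. Under (B) the operator $H$ is bounded, and $Hf(x)=\frac1{m(x)}\sum_yb(x,y)(f(x)-f(y))$.

Throughout, $D$ and $\Omega=X\setminus D$ are non-empty and $E\ge0$. The constant in \eqref{UP} is
\begin{equation}\label{kappa}
\kappa(E):=1-\|1_\Omega P_E\|^2=1-\|P_E1_\Omega\|^2 .
\end{equation}
Our geometric results will come from lower bounds for the \emph{local minimum}
$$
f_R(x):=\inf_{y\in B_R(x)}|f(y)| .
$$

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $y\in B_R(x)$, then $\dist(x,y)$ is the infimum of the lengths of self-avoiding paths from $x$ to $y$ inside $B_R(x)$.
\item[(b)] Let $A\subset X$. If $m(D\cap B_R(x))\ge\varrho>0$ for $x\in A$ and $m(A\cap B_R(p))\le W$ for $p\in D$, then $\|f_R1_A\|^2\le\frac W\varrho\|f1_D\|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Ad (a): Let $y\ne x$. Edges at $y$ have length at least $\ell:=1/\sum_zb(y,z)>0$. On a path from $x$ to $y$ of length less than $\dist(x,y)+\ell$, all vertices before the last one are therefore closer to $x$ than $y$ is. Erasing loops does not increase the length.

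Ad (b): Multiply $\varrho f_R(x)^2\le\sum_{p\in D\cap B_R(x)}m(p)|f(p)|^2$ by $m(x)$ and sum over $x\in A$.
\end{proof}

\section{Optimal constants on weighted graphs}\label{general}

We first treat bounds in terms of $\lambda_\Omega:=\inf\{\en(g)\mid\|g\|=1,\ g=0\mbox{ on }D\}$.

\begin{theorem}\label{spectral}
\begin{itemize}
\item[(a)] If (B) holds and $E<\lambda_\Omega$, then
$$
\kappa(E)\ge\frac{\lambda_\Omega-E}{\|H\|-E}.
$$
\item[(b)] For all $0\le E<\lambda<M$ there is an example on at most four vertices with $\lambda_\Omega=\lambda$, $\|H\|=M$ and equality in (a).
\end{itemize}
\end{theorem}
\begin{proof}
Ad (a): Put $M=\|H\|$. The spectral theorem gives $(M-E)P_E\le M-H$. Multiplying by $1_\Omega$ on both sides, we find $(M-E)\|P_E1_\Omega\|^2\le M-\lambda_\Omega$. Now use \eqref{kappa}.

Ad (b): Let $\mu=\frac{\lambda^2}{(\lambda-E)(M-\lambda)}$. Take an edge $\{x,p\}$ of weight $\lambda$ with $m(x)=1$, $m(p)=\mu$ and $D=\{p\}$. If $E=0$, its eigenvalues are $0$ and $M$, and the constant function gives $\kappa(0)=\lambda/M$.

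If $E>0$, add a second copy $\{x',p'\}$, put $b(p,p')=\beta:=EM\mu/(2\lambda)$ and let $D=\{p,p'\}$. Then $\lambda_\Omega=\lambda$. On functions that are odd under exchange of the copies, $H$ has the matrix
$$
\begin{pmatrix}\lambda&-\lambda/\sqrt\mu\\-\lambda/\sqrt\mu&(\lambda+2\beta)/\mu\end{pmatrix}
$$
in the natural orthonormal basis. Its trace is $E+M$ and its determinant is $EM$. On even functions the eigenvalues are $0$ and $E+M-EM/\lambda<M$. Hence $\|H\|=M$. If $f$ is the normalized odd eigenfunction for $E$, the upper left entry equals $E\|f1_\Omega\|^2+M\|f1_D\|^2$. So $\|f1_D\|^2=(\lambda-E)/(M-E)$.
\end{proof}

The constant in \eqref{old} is at most one sixteenth of the square of this one. The argument also identifies the whole energy range for a given set $D$. For finite graphs, the number $\Lambda$ below is the cutoff frequency of Anis, Gadde and Ortega \cite{AGO}.

\begin{corollary}
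Assume (B). Let $\lambda_k:=\inf\{\langle H^kg,g\rangle\mid\|g\|=1,\ g=0\mbox{ on }D\}$ and $\Lambda:=\sup_{k\in\NN}\lambda_k^{1/k}$. Then
$$
\kappa(E)\ge\frac{\lambda_k-E^k}{\|H\|^k-E^k}\qquad\mbox{whenever }E^k<\lambda_k .
$$
Moreover, $\kappa(E)>0$ for $E<\Lambda$ and $\kappa(E)=0$ for $E>\Lambda$.
\end{corollary}
\begin{proof}
Repeat the proof of (a) with $H^k$. Conversely, a normalized $g$ vanishing on $D$ has $\langle H^kg,g\rangle\ge E^k\|g-P_Eg\|^2\ge E^k\kappa(E)$. So $\kappa(E)>0$ forces $\Lambda\ge E$.
\end{proof}

We turn to bounds in terms of the geometry. For $R,\varrho,W>0$ consider the condition
\begin{itemize}
\item[(T)] $m(D\cap B_R(x))\ge\varrho$ for all $x\in\Omega$, and $m(\Omega\cap B_R(x))\le W$ for all $x\in X$.
\end{itemize}

\begin{theorem}\label{geometric}
Let $\gamma:=\varrho/(\varrho+W)$ and $s:=\sqrt{ERW}$.
\begin{itemize}
\item[(a)] Assume (T) and $s<1$. Then $\en(f)\le E\|f\|^2$ implies $\|f1_D\|^2\ge\kappa_*\|f\|^2$, where
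$$
\kappa_*:=\gamma\left(\sqrt{1-\gamma s^2}-s\sqrt{1-\gamma}\right)^2\ge\gamma(1-s)^2 .
$$
In particular, $\kappa(E)\ge\kappa_*$.
\item[(b)] The infimum of $\kappa(E)$ over all finite graphs and sets $D$ obeying (T) equals $\kappa_*$ if $s<1$, and $0$ if $s\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
Ad (a): Let $\|f\|=1$ and let $G(x)$ be the energy of $f$ on the edges contained in $B_R(x)$. By Lemma \ref{basic}(a) and the Cauchy--Schwarz inequality along paths, $|f(x)|\le\sqrt{RG(x)}+f_R(x)$. An edge with endpoint $u$ contributes to $G(x)$ only if $x\in B_R(u)$, so $\sum_{x\in\Omega}m(x)G(x)\le W\en(f)$. With Lemma \ref{basic}(b) we obtain
\begin{equation}\label{triangle}
\|f1_\Omega\|\le s+\sqrt{W/\varrho}\,\|f1_D\| .
\end{equation}
Write $\gamma=\sin^2\alpha$ and $\|f1_D\|=\sin\beta$ with $\alpha,\beta\in[0,\pi/2]$. Then \eqref{triangle} says $\sin(\alpha-\beta)\le s\sin\alpha$, that is, $\beta\ge\alpha-\arcsin(s\sin\alpha)$. The sine of the right hand side is $\sqrt{\kappa_*}$. Finally,
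$$
\sqrt{1-\gamma s^2}-s\sqrt{1-\gamma}=\frac{1-s^2}{\sqrt{1-\gamma s^2}+s\sqrt{1-\gamma}}\ge1-s .
$$

Ad (b): Call an edge $\{x,p\}$ of weight $1/R$ with $m(x)=W$, $m(p)=\varrho$, $x\in\Omega$ and $p\in D$ a \emph{cell}. For $E=0$ a single cell gives $\kappa(0)=\gamma$. Let $E>0$, and for $q\in[0,1]$ put
$$
k(q):=\frac{\varrho q^2}{W+\varrho q^2},\qquad e(q):=\frac{(1-q)^2}{R(W+\varrho q^2)} .
$$
The function $e$ decreases strictly from $1/(RW)$ to $0$. If $s<1$, define $q_0$ by $e(q_0)=E$. The value $\|f1_D\|^2=k(q_0)$ gives equality in \eqref{triangle}, so $k(q_0)=\kappa_*$. If $s\ge1$, let $q_0=0$. Choose $q_0<a<q<1$ with $a$ rational and set
$$
E':=\frac{(1-q)(1-a)}{R(W+\varrho aq)}<e(a)<E,\qquad t:=\frac{1-q+E'R\varrho q}{q-a}.
$$

Given $N\ge2$, pick $K>t$ such that $N_n:=Ka^{-2n}$ is an integer for $n=1,\dots,N$. The $n$-th layer of our graph consists of $N_n$ disjoint cells. For $n<N$, join every $p$ in layer $n$ to every $x$ in layer $n+1$ by an edge of weight $t/(RN_{n+1})$. These edges are longer than $R$. Hence the balls of radius $R$ are the cells, and (T) holds.

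Let $f(x)=a^n$ and $f(p)=qa^n$ in layer $n$. Then $\|f\|^2=NK(W+\varrho q^2)$ and $\|f1_D\|^2=k(q)\|f\|^2$. Moreover,
\begin{align*}
R\varrho\,Hf(p)&=a^n\big(q-1+t(q-a)\big)=R\varrho E'f(p)&&(n<N),\\
RW\,Hf(x)&=a^n\big(1-q-ta(q-a)\big)=RWE'f(x)&&(n>1).
\end{align*}
The first and last layers give $\|(H-E')f\|^2\le CK$, with $C$ independent of $N$ and $K$. Consequently,
$$
\|f-P_Ef\|\le\frac{\|(H-E')f\|}{E-E'}=O(N^{-1/2})\|f\| .
$$
Testing with $P_Ef$ yields $\kappa(E)\le k(q)+o(1)$ as $N\to\infty$. Let $q\downarrow q_0$.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(a)] The path estimate is standard, see \cite{LSS}. For finite combinatorial graphs partitioned into sets around the points of $D$, Wang, Liu and Gu used it to get a bound of the shape $\gamma(1-s)^2$, see Lemma 2 in \cite{WLG}. We need no partition, allow any thickness $\varrho$, and find the exact constant.
\item[(b)] In the setting of \cite{LSS} every ball of radius $R$ meets $D$. A point of $D$ within distance $R$ of $\Omega$ lies on an edge of weight at least $1/R$, so (T) holds with $\varrho=1/(\delta R)$ and $W=\vol[R]$. If $\inf m>0$ we may also take $\varrho=\inf m$ and $W=\vol[R]-\varrho$. This improves the constant in \eqref{recent} and enlarges its range by a factor of more than $42\,\vol[R]/\inf m$.
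\item[(c)] For the range $E<\lambda_\Omega$ it suffices to have $\sum_{x\in\Omega}b(p,x)\le\delta m(p)$ at the points $p\in D$. Indeed, writing $f(x)=(f(x)-f(p))+f(p)$ on edges between $\Omega$ and $D$ gives $\en(f1_\Omega)^{1/2}\le\en(f)^{1/2}+\sqrt\delta\|f1_D\|$. This yields an inequality of the form \eqref{triangle}, hence $\kappa(E)\ge\kappa_*$ with $s^2=E/\lambda_\Omega$ and $\gamma=\lambda_\Omega/(\lambda_\Omega+\delta)$.
\end{itemize}
\end{rem}

\section{Beyond the Dirichlet eigenvalue: products}\label{products}

Let $(X_j,b_j,1)$, $j=1,\dots,d$, satisfy (B). On $X=X_1\times\dots\times X_d$ put $m=1$. Let $b(x,y)=b_j(x_j,y_j)$ if $x$ and $y$ differ exactly in the $j$-th coordinate, and $b(x,y)=0$ otherwise. Distances add over the coordinates, and $H=H_1+\dots+H_d$ with commuting bounded $H_j\ge0$. We will use Maclaurin's inequality for the elementary symmetric polynomials:
\begin{equation}\label{mac}
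\sigma_k(t_1,\dots,t_d)\le\binom dk\Big(\frac Td\Big)^k\le\frac{T^k}{k!}\qquad\mbox{if }t_j\ge0,\ \sum_jt_j\le T .
\end{equation}

\begin{theorem}\label{product}
Assume that balls of radius $R$ in the factors have at most $V$ points, and that every ball of radius $R$ in $X$ contains at least $\varrho>0$ points of $D$. Let $s:=\sqrt{ERV}$. If $(1+s/d)^d<2$, in particular if $s<\log2$, then
$$
\kappa(E)\ge\frac{\varrho}{\vol[R]}\left(2-\Big(1+\frac sd\Big)^d\right)^2 .
$$
\end{theorem}
\begin{proof}
Let $f\in\ran P_E$ and $S\subset\{1,\dots,d\}$. For a family $\mathbf e=(e_j)_{j\in S}$ of edges of the factors, let $\nabla_{\mathbf e}f(x)$ be the iterated difference of $f$ along these edges. It is defined up to sign and depends only on the coordinates of $x$ outside $S$. Put
$$
G_S(x):=\sum_{\mathbf e:\ e_j\subset B_R(x_j)}\ \prod_{j\in S}b_j(e_j)\,|\nabla_{\mathbf e}f(x)|^2,\qquad g_k:=\Big(\sum_{\#S=k}G_S\Big)^{1/2}.
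$$
An edge $e_j$ lies in $B_R(x_j)$ for at most $V$ points $x_j$. Therefore $\sum_xG_S(x)\le V^{\#S}\langle\prod_{j\in S}H_jf,f\rangle$. Applying \eqref{mac} on the joint spectrum of the $H_j$ gives
$$
\|g_k\|^2\le\binom dk\Big(\frac{VE}d\Big)^k\|f\|^2 .
$$
Let $y\in B_R(x)$ and $r_j=\dist(x_j,y_j)$, and let $T_j$ be the operation of setting the $j$-th variable equal to $y_j$. Then $f(y)=\sum_S\prod_{j\in S}(T_j-1)f(x)$. Expand each $T_j-1$ along a path as in Lemma \ref{basic}(a). By Cauchy--Schwarz, the term belonging to $S$ has modulus at most $(G_S(x)\prod_{j\in S}r_j)^{1/2}$. A second application of Cauchy--Schwarz and \eqref{mac} give
$$
|f(x)|\le f_R(x)+\sum_{k\ge1}\binom dk^{1/2}\Big(\frac Rd\Big)^{k/2}g_k(x).
$$
Hence $\|f\|\le\|f_R\|+((1+s/d)^d-1)\|f\|$. Apply Lemma \ref{basic}(b) with $A=X$.
\end{proof}

\begin{rem}
The set $D$ need not be a product. If balls in the factors have volume of order $R^\alpha$, the energy range is of order $R^{-\alpha-1}$, whereas $1/(R\,\vol[R])$ is of order $R^{-d\alpha-1}$. The proof is a graph version of the Taylor expansion method of irregular sampling \cite{Gr,AGH}, where $\log2$ appears as well.
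\end{rem}

\section{Low energy states on abelian groups}\label{tools}

From now on $X$ is an abelian group with a finite symmetric generating set not containing $0$. We let $m=1$, and $b(x,y)=1$ if $x-y$ is a generator and $b(x,y)=0$ otherwise. Choose one element $a_j$, $j=1,\dots,d$, from each set $\{a,-a\}$ of generators. Write
$$
u\cdot a:=\sum_ju_ja_j\quad(u\in\ZZ^d),\qquad U_jf(x):=f(x+a_j),\qquad\nabla_j:=U_j-1 .
$$
Thus $B_T(x)=\{x+u\cdot a\mid|u|_1\le T\}$.

For a character $\chi$ define $\xi\in(-\pi,\pi]^d$ by $\chi(a_j)=e^{i\xi_j}$. Then $\nabla_j^*\nabla_j$ has the symbol $4\sin^2(\xi_j/2)$. The symbol of $H$ is the sum of these terms, except that those with $2a_j=0$ are halved. A halved term takes only the values $0$ and $2$. We assume $E<1$ in what follows, so these terms vanish on the support of $\hat f$ if $f\in\ran P_E$. Hence
\begin{equation}\label{symbol}
\sum_j4\sin^2(\xi_j/2)\le E\qquad\mbox{on the support of }\hat f .
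\end{equation}

We need two estimates in which $d$ does not appear. The first says that the maximal function $M_Tf(x):=\max_{B_T(x)}|f|$ grows subexponentially in $T$.

\begin{lemma}\label{maximal}
For $f\in\ran P_E$ and $T\in\NN$ we have $\|M_Tf\|\le\exp\big(\frac54(2T\sqrt E)^{4/5}\big)\|f\|$.
\end{lemma}
\begin{proof}
Let $I=\{-T,\dots,T-1\}$ and $\omega(t)=\max(|t|,|t+1|)^{-1/2}$, so that $\sum_{t\in I}\omega(t)\le4\sqrt T$. With $\nabla_S=\prod_{j\in S}\nabla_j$ put
$$
G_S(x):=\sum_{t\in I^S}\prod_{j\in S}\omega(t_j)\,|\nabla_Sf(x+t\cdot a)|^2,\qquad g_k:=\Big(\sum_{\#S=k}G_S\Big)^{1/2}.
$$
By \eqref{mac} and \eqref{symbol}, $\|g_k\|^2\le(4\sqrt TE)^k\|f\|^2/k!$.

Let $|v|_1\le T$. Up to sign, $U_j^{v_j}-1$ is the sum of $U_j^t\nabla_j$ over $|v_j|$ values $t\in I$, each with $1/\omega(t)\le|v_j|^{1/2}$. Therefore
\begin{align*}
|f(x+v\cdot a)|&\le\sum_S\Big|\prod_{j\in S}(U_j^{v_j}-1)f(x)\Big|\le\sum_S\Big(G_S(x)\prod_{j\in S}|v_j|^{3/2}\Big)^{1/2}\\
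&\le\sum_{k\ge0}\sigma_k(|v_1|,\dots,|v_d|)^{3/4}g_k(x)\le\sum_{k\ge0}\Big(\frac{T^k}{k!}\Big)^{3/4}g_k(x).
\end{align*}
With $z=(2T\sqrt E)^{4/5}$ we get $\|M_Tf\|\le\sum_k(z^k/k!)^{5/4}\|f\|\le e^{5z/4}\|f\|$.
\end{proof}

The second estimate concerns the class $\mathcal B_\theta$ of real functions $F(u)=\int e^{i\xi\cdot u}d\mu(\xi)$ on $\RR^d$, where $\mu$ is a finite complex measure on $\{|\xi|_2\le\theta\}$. We recall the following inequality of Duffin and Schaeffer \cite{DS}. If $g$ is entire of exponential type at most $\sigma$, and real with $|g|\le1$ on $\RR$, then $g'^2+\sigma^2g^2\le\sigma^2$ on $\RR$. Integration gives
\begin{equation}\label{DS}
|\arccos g(1)-\arccos g(0)|\le\sigma .
\end{equation}

\begin{lemma}\label{peak}
For every $\eps\in(0,1)$ there is $\eta\in(0,1]$ with the following property. Let $d,r\in\NN$ and $\theta(r+\frac12)\le\frac\pi2-\frac34\eps$, and put
$$
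w(u):=\exp\big(-\eta(|u|_1/r)^{9/10}\big).
$$
If $F\in\mathcal B_\theta$ satisfies $|F|w\le F(0)$ on $\ZZ^d$, then $F(v)\ge\sin(\eps/4)F(0)$ for all $v\in\ZZ^d$ with $|v|_1\le r$.
\end{lemma}
\begin{proof}
Let $\tau=\eps/8$. Following Ingham \cite{In}, put $\phi(t)=\prod_{n\ge1}\frac{\sin\tau_nt}{\tau_nt}$, where $\tau_n=cn^{-21/20}$ and $\sum_n\tau_n=\tau$. This function has exponential type at most $\tau$, with $\phi(0)=1$, $\phi(1)>0$ and $|\phi|\le1$ on $\RR$. At least $\lfloor(c|t|/e)^{20/21}\rfloor$ of the factors have modulus at most $1/e$. So $|\phi(t)|\le C\exp(-|t|^{9/10})$ for some $C=C(\eps)\ge e$. Choose $\eta\in(0,1]$ with $C^{-\eta}\ge\cos\tau$. Since $|\phi|\le|\phi|^\eta$,
\begin{equation}\label{window}
|\phi(t)|\exp(\eta|t|^{9/10})\le C^\eta\qquad(t\in\RR).
\end{equation}

Let $v$ have $k\ge1$ non-zero coordinates. Restricting $F$ to these coordinates, we may assume $d=k\le r$. Subtracting from $v$ the vector of its signs shows $|v|_2\le\sqrt k+r-k$. Hence
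\begin{equation}\label{round}
\tfrac12\sqrt k+|v|_2\le r+\tfrac12-(\sqrt k-1)(\sqrt k-\tfrac12)\le r+\tfrac12 .
\end{equation}
In particular, all angles below are smaller than $\pi/2$.

Let $|F|w$ attain its maximum $A$ over $\RR^k$ at $u_0$. We may assume $A>0$. For $u,h\in\RR^k$ with $|h|_1\le r$ consider
$$
g(t):=\frac{w(u)}{C^\eta A}F(u+th)\phi(t).
$$
Its type is at most $\theta|h|_2+\tau$. From \eqref{window} and $w(u+u')\ge w(u)w(u')$ we see that $|g|\le1$ on $\RR$.

First take $u=u_0$, and $h\in[-\frac12,\frac12]^k$ with $u_0+h\in\ZZ^k$. Then $|g(0)|=C^{-\eta}\ge\cos\tau$, so \eqref{DS}, applied to $\pm g$, gives $|g(1)|\ge\cos(\frac12\theta\sqrt k+2\tau)$. On the other hand, $w(u_0)\le e^\eta w(u_0+h)$, so the hypothesis gives $|g(1)|\le e^\eta F(0)/(C^\eta A)$. As $e^{-\eta}\ge\cos\tau$, we arrive at
$$
\frac{F(0)}{C^\eta A}\ge\cos\tau\,\cos\big(\tfrac12\theta\sqrt k+2\tau\big)\ge\cos\big(\tfrac12\theta\sqrt k+3\tau\big).
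$$
Now take $u=0$ and $h=v$. The left hand side of the last display is then $g(0)$, and \eqref{DS} and \eqref{round} yield
$$
\frac{F(v)\phi(1)}{C^\eta A}=g(1)\ge\cos\big(\theta(r+\tfrac12)+4\tau\big)\ge\sin(\eps/4).
$$
Since $0<\phi(1)\le1$ and $C^\eta A\ge F(0)$, the claim follows.
\end{proof}

\section{The sharp energy range on lattices and abelian Cayley graphs}\label{sharp}

We now combine the two lemmas. Recall that $E_R=4\sin^2\frac\pi{4R+2}\le1$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] For every $\eps\in(0,1)$ there is $c(\eps)>0$ such that the following holds. Let $X$ be any Cayley graph of a finitely generated abelian group, let $R\in\NN$, and let every ball of radius $R$ contain at least $\varrho\ge1$ points of $D$. Then, for $E\le(1-\eps)^2E_R$,
$$
P_E1_DP_E\ge c(\eps)\frac{\varrho}{\vol[R]}P_E .
$$
\item[(b)] For all $d,R\in\NN$ there is $D\subset\ZZ^d$ of covering radius $R$ such that $\kappa(E)=0$ for every $E>E_R$. On the cycle of length $4R+2$ this happens already at $E=E_R$.
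\end{itemize}
\end{theorem}
\begin{proof}
Ad (a): Real and imaginary parts can be treated separately. By Lemma \ref{basic}(b) it suffices to show $\|f_R\|^2\ge c(\eps)$ for real $f\in\ran P_E$ with $\|f\|=1$. Put
$$
\theta:=\frac{(1-\eps)\pi}{2R+1},\qquad r:=R+\lfloor\eps R/2\rfloor .
$$
Then $\theta(r+\frac12)\le(1-\eps)(1+\frac\eps2)\frac\pi2\le\frac\pi2-\frac34\eps$. Let $\eta$ and $w$ be as in Lemma \ref{peak}.

Concavity of the sine gives $E\le4\sin^2(\theta/2)$. Hence \eqref{symbol} implies $|\xi_j|\le\theta$, then $\sin^2(\xi_j/2)\ge(\xi_j/\theta)^2\sin^2(\theta/2)$, and finally $|\xi|_2\le\theta$. The dual group is compact, so $\hat f$ is integrable. Taking the real part of the Fourier inversion formula, we see that for each $y\in X$ the function $u\mapsto f(y+u\cdot a)$ extends from $\ZZ^d$ to an element of $\mathcal B_\theta$. Moreover, $r\sqrt E\le r\theta\le\pi/2$, so Lemma \ref{maximal} gives
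\begin{equation}\label{growth}
\|M_{kr}g\|\le\exp(4k^{4/5})\|g\|\qquad(g\in\ran P_E,\ k\in\NN).
\end{equation}
The numbers $C_1,C_2,C_3,n,K$ below depend on $\eps$ only.

\smallskip
\emph{Step 1: Good points.} Let $f^*(x):=\sup_{u\in\ZZ^d}|f(x+u\cdot a)|w(u)^{1/2}$. By \eqref{growth},
$$
\|f^*\|\le C_1:=\sum_{k\ge1}\exp\big(4k^{4/5}-\tfrac\eta2(k-1)^{9/10}\big)<\infty .
$$
Fix $n\in\NN$ with $\exp(\frac\eta2n^{9/10})\ge2C_1$ and put
$$
h:=r\Big(\sum_j(M_{(n+3)r}\nabla_jf)^2\Big)^{1/2}.
$$
We have $\nabla_jf\in\ran P_E$ and $\sum_j\|\nabla_jf\|^2\le E$, so $\|h\|\le C_2:=2\exp(4(n+3)^{4/5})$. In the spirit of \cite{Ko}, call $x$ \emph{good} if
$$
f(x)\ne0,\qquad f^*(x)\le2C_1|f(x)|,\qquad h(x)\le2C_2|f(x)| .
$$
The points violating the second condition contribute at most $\|f^*\|^2/(4C_1^2)\le\frac14$ to $\|f\|^2$, and likewise for the third. Thus
\begin{equation}\label{good}
\sum_{x\ \mathrm{good}}f(x)^2\ge\tfrac12 .
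\end{equation}

\smallskip
\emph{Step 2: Peaks.} For good $x$ choose $u_x\in\ZZ^d$ maximizing $|f(x+u\cdot a)|w(u)$. Set
$$
y_x:=x+u_x\cdot a,\qquad J_x:=\{j\mid(u_x)_j\ne0\}.
$$
From $|f(x)|\le|f(y_x)|w(u_x)\le2C_1|f(x)|w(u_x)^{1/2}$ we get $|f(y_x)|\ge|f(x)|$ and $|u_x|_1\le nr$. Maximality and $w(u+u_x)\ge w(u)w(u_x)$ show that $|f(y_x+u\cdot a)|w(u)\le|f(y_x)|$ on $\ZZ^d$. So Lemma \ref{peak} applies to $F(u)=\pm f(y_x+u\cdot a)$ and gives
\begin{equation}\label{plateau}
|f|\ge\sin(\eps/4)|f(x)|\qquad\mbox{on }B_r(y_x).
\end{equation}

\smallskip
\emph{Step 3: Few directions are used.} Let $j\in J_x$, and let $u'$ arise from $u_x$ by moving the $j$-th entry one step towards $0$. The derivative of $t^{9/10}$ is at least $1/(2n)$ on $(0,n]$, so $w(u')\ge e^{\eta/(2nr)}w(u_x)$. By maximality, $|f(x+u'\cdot a)|\le e^{-\eta/(2nr)}|f(y_x)|$. Since $x+u'\cdot a=y_x\pm a_j$ and $1-e^{-t}\ge t/2$ on $[0,1]$, we conclude that
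\begin{equation}\label{active}
r\max_{B_1(y_x)}|\nabla_jf|\ge\frac\eta{4n}|f(x)|\qquad(j\in J_x).
\end{equation}
For good $x_0$, let $A(x_0)$ be the union of the sets $J_x$ over all good $x$ with $|f(x)|\ge|f(x_0)|$ and $\dist(y_x,y_{x_0})\le2r$. For such $x$ we have $B_1(y_x)\subset B_{(n+3)r}(x_0)$. By \eqref{active}, each $j\in A(x_0)$ contributes at least $(\frac\eta{4n})^2f(x_0)^2$ to $h(x_0)^2\le4C_2^2f(x_0)^2$. Therefore
\begin{equation}\label{few}
\#A(x_0)\le K:=\lceil(8nC_2/\eta)^2\rceil .
\end{equation}
In particular, $\#J_x\le K$ for every good $x$.

\smallskip
\emph{Step 4: Counting.} Let $l:=\lfloor\eps R/(2K)\rfloor$. For good $x$ let $Q_x\subset\ZZ^d$ consist of the $(l+1)^{\#J_x}$ vectors with entries in $\{0,\dots,l\}$ that vanish outside $J_x$. Each $q\in Q_x$ has $|q|_1\le Kl\le r-R$, so $B_R(y_x+q\cdot a)\subset B_r(y_x)$. By \eqref{good} and \eqref{plateau},
\begin{equation}\label{transport}
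\tfrac12\sin^2(\eps/4)\le\sum_{x\ \mathrm{good}}\ \sum_{q\in Q_x}\frac{f_R(y_x+q\cdot a)^2}{(l+1)^{\#J_x}}=\sum_{z\in X}\nu(z)f_R(z)^2 .
\end{equation}
Here $\nu(z)$ is the sum of $(l+1)^{-\#J_x}$ over the pairs $(x,q)$ with $y_x+q\cdot a=z$.

Fix $z$ with $\nu(z)>0$. The points $x$ in these pairs lie in the finite set $B_{(n+1)r}(z)$. Let $x_0$ minimize $|f|$ among them. All their peaks $y_x$ lie in $B_r(z)$, so all their sets $J_x$ are contained in $A(x_0)$. A pair $(x,q)$ is determined by the vector $u_x+q$, because $x=z-(u_x+q)\cdot a$. This vector is supported in $J_x$ and its entries have modulus at most $(n+1)r$. Thus at most $((2n+3)r)^{\#J}$ pairs have $J_x=J$. Using \eqref{few}, $r\le2R$ and $l+1\ge\eps R/(2K)$, we find
$$
\nu(z)\le\sum_{J\subset A(x_0)}\Big(\frac{(2n+3)r}{l+1}\Big)^{\#J}\le\Big(1+\frac{4K(2n+3)}\eps\Big)^K=:C_3 .
$$
Now \eqref{transport} gives the assertion with $c(\eps)=\sin^2(\eps/4)/(2C_3)$.

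\smallskip
Ad (b): Let $D=\{x\in\ZZ^d\mid x_1\in(2R+1)\ZZ\}$ and $E>E_R$. Take a non-zero $\phi\in\ell^2(\ZZ^d)$ whose Fourier transform is supported sufficiently close to $0$. Then $\sin(\frac{\pi x_1}{2R+1})\phi(x)$ is a non-zero element of $\ran P_E$ that vanishes on $D$. On the cycle, $\sin\frac{\pi x}{2R+1}$ is an eigenfunction with eigenvalue $E_R$ that vanishes on $\{0,2R+1\}$.
\end{proof}

Let us compare the theorem with what was known on $\ZZ^d$, suppressing constants that depend on $d$. As explained in \cite{LSS}, the energy ranges obtained by Rojas-Molina \cite{RM} and by Elgart and Klein \cite{EK} are $R^{-2d-2}$ and $R^{-2d}$. Corollary 5.2 in \cite{LSS} has range $R^{-d-1}$ and constant $R^{-2d-2}$, while \eqref{recent} has range $R^{-2d-1}$ and constant $R^{-d}$. Theorem \ref{main} has range $R^{-2}$ and constant $R^{-d}$.

The order of this constant is optimal too. Take $D=(L\ZZ)^d$ with $L=2\lfloor R/d\rfloor+1$ and $R\ge d$. Functions with spectrum close to $0$ satisfy $\|f1_D\|^2=L^{-d}\|f\|^2$, so $\kappa(E)\le(d/R)^d$ for every $E>0$. Theorem \ref{spectral} then gives $\lambda_\Omega\le4d(d/R)^d$. For $d\ge3$, no estimate of $\lambda_\Omega$ can therefore lead to the range in \eqref{new}.

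For fixed $d$, the orders $R^{-2}$ and $R^{-d}$ can also be deduced from Beurling's theorem in $\RR^d$ \cite{Be,OU}. The exact value $E_R$ requires the rounding estimate \eqref{round}, since the covering radius of $D$ in $\RR^d$ is larger than that in $\ZZ^d$. As to uniformity in $d$, the dimension-free frame bounds of \cite{AGH} stop short of the critical density. The bounds that reach it, such as Corollary 5.7 in \cite{AGR}, contain a factor $\eps^d$.

Our $c(\eps)$ is computable but very small, and we have not determined its true behaviour as $\eps\to0$. In a fixed dimension, the window argument of \cite{OU,AGR} turns Lemma \ref{peak} into a bound that is polynomial in $\eps$.

\begin{prop}
Let $X=\ZZ^d$ in Theorem \ref{main}(a), with the standard generators, and let $\beta_d$ be the volume of the euclidean unit ball. Then
$$
\kappa(E)\ge\varrho\,\beta_d\sin^2(\eps/4)\Big(\frac{\eps}{8R+4}\Big)^d .
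$$
\end{prop}
\begin{proof}
Let $f$ and $\theta$ be as in the proof of the theorem and put $\tau=\eps\pi/(4R+2)$. Let $\phi(u)$ be the mean of $e^{i\xi\cdot u}$ over $|\xi|_2\le\tau$. Then $\phi(0)=1$ and $\|\phi\|^{-2}=\beta_d(\tau/2\pi)^d$. For $x\in\ZZ^d$ the function $f\phi(\cdot-x)$ belongs to $\mathcal B_{\theta+\tau}$, and $(\theta+\tau)(R+\frac12)\le\frac\pi2-\frac34\eps$. Apply Lemma \ref{peak} with $r=R$, centered at a point where the modulus of this function is maximal on $\ZZ^d$. This gives
$$
\varrho\sin^2(\eps/4)f(x)^2\le\sum_{p\in D}f(p)^2\phi(p-x)^2 .
$$
Summing over $x$ completes the proof.
\end{proof}

\end{document}
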